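# Dynamical conditions as instances of choice: a short proof of Zapletal's characterizations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Zapletal characterized well-ordered choice, $\kappa$-choice and dependent choice in permutation models by conditions on the group action. We derive all three characterizations from one short lemma. The idea is to code restrictions of group elements inside the model, so that each dynamical condition becomes an instance of the corresponding choice axiom.

## 1. The theorem

Let a group $\Gamma$ act on a set $X$, and let $I$ be a $\Gamma$-invariant ideal on $X$ containing all singletons. We work in $V[[X]]$, the universe with set of atoms $X$, which satisfies the axiom of choice. Choices are made there unless stated otherwise. The action extends to $V[[X]]$ by $\in$-automorphisms, which fix every pure set and in particular every ordinal.

Write $\Gamma_a$ for the pointwise stabilizer of $a\subseteq X$. A set $a\in I$ *supports* $x$ if $\Gamma_a$ fixes $x$. The *permutation model* $W$ consists of the hereditarily supported objects. Thus a subset of $W$ belongs to $W$ exactly when it has a support. The only result we quote is the standard fact that $W$ is a transitive, $\Gamma$-invariant model of ZFA containing all atoms and pure sets [J, Chapter 4].

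A set $b\subseteq X$ is *closed* if it contains every atom fixed by $\Gamma_b$. The ideal is *dynamically closed* if each of its members is contained in a closed member. In that case every element of $W$ has a closed support.

For an infinite cardinal $\kappa$, the axiom $\mathrm{AC}_\kappa$ says that every $\kappa$-sequence of nonempty sets has a choice sequence. *Well-ordered choice* says that $\mathrm{AC}_\kappa$ holds for all $\kappa$. DC says that every nonempty partial order without a minimal element has an infinite strictly descending sequence.

The dynamical conditions are as follows.

- $I$ has **cofinal orbits** if for every $a\in I$ there is $b\in I$ such that every $c\in I$ satisfies $\gamma c\subseteq b$ for some $\gamma\in\Gamma_a$.
- $I$ is **dynamically $\kappa$-complete** if for every $a\in I$ and every sequence $(c_i)_{i<\kappa}$ in $I$ there are $\gamma_i\in\Gamma_a$ with $\bigcup_i\gamma_ic_i\in I$.
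- $I$ is **DC-complete** if for every sequence $(c_n)_{n<\omega}$ in $I$ there are $\gamma_n\in\Gamma$ such that $\gamma_0\in\Gamma_{c_0}$, each $\gamma_{n+1}$ agrees with $\gamma_n$ on $c_n$, and $\bigcup_n\gamma_nc_n\in I$.

The paper [Z] does not label a single result as its main theorem. I prove its leading theorem, on cofinal orbits, together with the other two equivalences announced in its introduction.

**Theorem** (Zapletal [Z, Theorems 3.3, 5.3 and 4.3]).

1. *If $I$ has cofinal orbits, then $W$ satisfies well-ordered choice.*
2. *If $I$ is dynamically $\kappa$-complete, then $W$ satisfies $\mathrm{AC}_\kappa$.*
3. *If $I$ is DC-complete, then $W$ satisfies DC.*

*If $I$ is dynamically closed, all three converses hold.*

## 2. Previous work and what is new

The simplest proofs I know are those in [Z]. Karagila and Schilhan [KS] had earlier considered a version of the DC condition for symmetric models. I could not search the literature up to December 2026, so my comparison is with [Z].

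There the three equivalences are proved separately. Each converse chooses well-orderings of sets of atoms inside $W$, and then uses properties of well-orderable sets to recover information about the group.

What is new here is the proof of the converses and the resulting reduction of the whole theorem to one lemma. The dynamical conditions depend only on the restrictions $\gamma_i|c_i$, so we let $W$ choose these restrictions directly. This removes all the arguments about well-orderings, as well as the witness construction for DC. Section 5 lists the steps removed.

Three ideas come from [Z]: translating an external solution into $W$ term by term, applying choice to orbits, and obtaining cofinal orbits from a family that generates $I$ (Theorem 5.4 there). Representing coset spaces inside a permutation model is also an old device, which I recall from Blass's work on small violations of choice [B].

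## 3. The lemma

Assign distinct pure labels $\check x$, for example ordinals, to the atoms $x\in X$. The labelling need not belong to $W$. For $\gamma\in\Gamma$ and $c\in I$, put
$$[\gamma,c]=\{(\check x,\gamma x):x\in c\}.$$
This is the restriction $\gamma|c$, with its arguments replaced by labels that the group cannot move. Directly from the definition,
$$\delta[\gamma,c]=[\delta\gamma,c],\tag{1}$$
$$[\gamma,c]\subseteq[\delta,d]\iff c\subseteq d\ \text{ and }\ \gamma|c=\delta|c.\tag{2}$$
Hence the stabilizer of $[\gamma,c]$ is exactly $\Gamma_{\gamma c}$. In particular, $[\gamma,c]\in W$.

**Lemma.** *Let $\gamma_i\in\Gamma$ and $c_i\in I$ for $i<\kappa$, and put $u=\bigcup_i\gamma_ic_i$.*

*(a) If $u\in I$ and each $c_i$ supports some given $x_i\in W$, then $(\gamma_ix_i)_{i<\kappa}\in W$.*

*(b) If $I$ is dynamically closed and $([\gamma_i,c_i])_{i<\kappa}\in W$, then $u\in I$.*

*Proof.* Since ordinals are fixed, a group element fixes a sequence exactly when it fixes every term.

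(a) The group $\Gamma_u\subseteq\Gamma_{\gamma_ic_i}=\gamma_i\Gamma_{c_i}\gamma_i^{-1}$ fixes $\gamma_ix_i\in W$ for every $i$. So $u$ supports the sequence.

(b) The stabilizer of the sequence is $\bigcap_i\Gamma_{\gamma_ic_i}=\Gamma_u$. A closed support $b\in I$ of the sequence therefore satisfies $\Gamma_b\subseteq\Gamma_u$, and so $u\subseteq b$. ∎

## 4. Proof of the theorem

In each converse, $I$ is assumed to be dynamically closed.

### $\kappa$-choice

Suppose $I$ is dynamically $\kappa$-complete. Let $(A_i)_{i<\kappa}\in W$ be a sequence of nonempty sets, with support $a$. Pick $x_i\in A_i$ with supports $c_i$, and take $\gamma_i\in\Gamma_a$ with $\bigcup_i\gamma_ic_i\in I$. Then $\gamma_ix_i\in\gamma_iA_i=A_i$, and this choice sequence is in $W$ by (a).

Conversely, given $a$ and $(c_i)_{i<\kappa}$, put
$$A_i=\{[\gamma,c_i]:\gamma\in\Gamma_a\}.$$
By (1), $a$ supports $(A_i)_{i<\kappa}$, and this sequence is in $W$. Then $\mathrm{AC}_\kappa$ gives a sequence $([\gamma_i,c_i])_{i<\kappa}\in W$ with $\gamma_i\in\Gamma_a$. By (b), $\bigcup_i\gamma_ic_i\in I$.

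### Well-ordered choice

It now suffices to observe that $I$ has cofinal orbits if and only if it is dynamically $\kappa$-complete for all $\kappa$. If $b$ witnesses cofinal orbits for $a$, move each $c_i$ into $b$ by an element of $\Gamma_a$. Conversely, given $a$, apply completeness to a list $(c_i)$ of all members of $I$, with repetitions allowed, and take $b=\bigcup_i\gamma_ic_i$.

### Dependent choice

Suppose $I$ is DC-complete. Let $(Q,<)\in W$ be a nonempty partial order without a minimal element. Pick $x_0>x_1>\cdots$ in $Q$ and supports $c_0\subseteq c_1\subseteq\cdots$ for these elements, with $c_0$ also supporting $(Q,<)$. Take $\gamma_n$ from DC-completeness. They all agree with $\gamma_0$ on $c_0$, so they lie in $\Gamma_{c_0}$ and preserve $(Q,<)$. Since $\gamma_n^{-1}\gamma_{n+1}\in\Gamma_{c_n}$ fixes $x_n$,
$$\gamma_{n+1}x_{n+1}<\gamma_{n+1}x_n=\gamma_nx_n.$$
This descending sequence is in $W$ by (a).

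Conversely, given $(c_n)_{n<\omega}$, put $d_n=c_0\cup\dots\cup c_n$ and
$$Q=\{(n,[\gamma,d_n]):n<\omega,\ \gamma\in\Gamma_{c_0}\}.$$
Declare $(m,t)<(n,s)$ when $m>n$ and $t\supseteq s$. By (1), this partial order is supported by $c_0$ and lies in $W$. It has no minimal element, since we can keep $\gamma$ and increase $n$.

So DC gives a descending sequence $(n_k,[\gamma_k,d_{n_k}])_{k<\omega}\in W$, with $\gamma_k\in\Gamma_{c_0}$. As $n_k\ge k$, we have $c_k\subseteq d_{n_k}$. By (2), $\gamma_{k+1}$ agrees with $\gamma_k$ on $c_k$. By (b), applied to the second coordinates,
$$\bigcup_k\gamma_kc_k\subseteq\bigcup_k\gamma_kd_{n_k}\in I.$$
Thus $I$ is DC-complete. This proves the theorem. ∎

## 5. Comparison with the original proof

| Step in [Z] | Here |
|---|---|
| Characterizations of well-orderable sets by transfinite induction (Propositions 2.11 and 2.13(2)) | Replaced by the stabilizer computation in (b) |
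| For cofinal orbits, a quotient of the set of all well-orderings of members of $I$, and another transfinite induction | Not needed |
| For $\kappa$-choice, amalgamation of $\kappa$ well-orderings | Not needed |
| For DC, end-extending well-orderings and a proof that their translates cohere | Not needed |
| For DC, a tree of finite sequences admitting witness sequences (Claims 4.4 and 4.5) | Single restrictions, ordered by extension |
| For DC, a recursion splicing finite witnesses into an infinite one (Claim 4.6) | Not needed, since by (2) any representatives $\gamma_k$ work |

## Appendix: the two one-way criteria

The paper [Z] also gives two sufficient conditions for weaker choice principles. They are not part of the theorem above, but I include them for completeness. The first proof replaces a computation with products of conjugates by a kernel. The second is Zapletal's argument, expressed through (a).

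**Almost simplicity.** *Suppose every member of $I$ lies in some $a\in I$ such that, whenever $a\subseteq b\in I$, no proper normal subgroup of $\Gamma_a$ contains $\Gamma_b$. Then in $W$, well-ordered unions of well-orderable sets are well-orderable.*

*Proof.* Let such an $a$ support an ordinal-indexed sequence $(A_i)\in W$ of sets well-orderable in $W$. The kernel of the action of $\Gamma_a$ on $A_i$ is normal. It contains $\Gamma_b$, where $b\supseteq a$ supports an ordinal enumeration of $A_i$, so it equals $\Gamma_a$. Thus $a$ supports every element of $\bigcup_iA_i$, and hence any ordinal enumeration of that union. ∎

**Stratification.** *Suppose $I$ is an increasing union of invariant ideals $I_n$, $n<\omega$, and for all $a,c_0,c_1,\ldots\in I_n$ there are $\gamma_k\in\Gamma_a$ with $\bigcup_k\gamma_kc_k\in I_{n+1}$. Then in $W$, every set is a countable union of finite sets or contains an injective image of $\omega$.*

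*Proof.* Let $a$ support $A\in W$, and let $A_n$ consist of the elements of $A$ with a support in $I_n$. Then $a$ supports $(A_n)_{n<\omega}$, and $A=\bigcup_nA_n$. If all $A_n$ are finite, we are done.

Otherwise, fix $n$ with $A_n$ infinite and $a\in I_n$. For each $k$, pick an injective $k$-tuple $x_k$ from $A_n$ and a support $c_k\in I_n$ for it. The hypothesis and (a) give a sequence $(\gamma_kx_k)_{k<\omega}\in W$ of injective $k$-tuples from $A$. Concatenating them and deleting repetitions gives an injection $\omega\to A$ in $W$. ∎
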